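\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
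\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Smooth and analytic densities\\ for Young and singular SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the non-linear heat equation
$$
\partial_t u=\Delta u+f(u)+\si(u)\,\xi
$$
on the torus. The Gaussian noise $\xi$ may be correlated in time, and the equation is solved path-wise, by Young integration or by renormalisation. In the whole subcritical regime, under a mild non-degeneracy condition on the noise, we prove that $(u(T,x_1),\dots,u(T,x_n))$ has a smooth density away from the zeros of $\si$. The same method gives smooth densities for the finite dimensional marginals of $\Phi^4_3$. When the coefficients are analytic and $\si$ is bounded from below, we prove that the density is real analytic for a class of fractional noises. In dimension one, this class contains the noise which is white in space and has any Hurst parameter $H\ge1/2$ in time. No moment of the linearised equation is used.
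\end{abstract}

\section{Introduction}

For ordinary differential equations driven by a fractional Brownian motion, the path-wise solution theory has led to a precise knowledge of the law of the solution. In particular, this law has a smooth density under H\"ormander's condition \cite{BH,CHLT}. An essential ingredient is that the Jacobian of the flow has moments of all orders \cite{CLL}.

Gubinelli, Lejay and Tindel \cite{GLT} brought Young integration to evolution equations. Their main example is of the form
\begin{equation}\label{spde}
\partial_t u=\Delta u+f(u)+\si(u)\,\xi,\qquad u(0)=u_0,
\end{equation}
with a noise which is fractional in time and possibly white in space. Their solution is local in time, and they ask for a theory covering rougher noises. This theory now exists \cite{GT,Ha,GIP,BHZ,CH,BCCH}, and explosion has recently been excluded for scalar equations \cite{CFW,ES,SS}. Much less is known about the law of the solution:
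\begin{itemize}
\item For space-time white noise, It\^o calculus is available and the densities are $C^\infty$ \cite{BP,MN,CHN}.
\item In the Young setting, Deya and Tindel \cite{DT} obtain a density for a finite dimensional fractional noise, and its smoothness when the non-linearity is regularised by a kernel. The smoothness theorem of \cite{GH} for rough evolution equations takes moments of the Jacobian as an assumption.
\item For renormalised equations, absolute continuity is proved in \cite{CFG} for the generalised parabolic Anderson model, in \cite{GL} for $\Phi^4_3$, and in \cite{Sc} for a general class. These results do not give the smoothness of the density.
\end{itemize}
The obstacle is that path-wise estimates bound the Jacobian only by the exponential of a large power of the noise, which is not integrable.

\vspace{0.3cm}

The purpose of this paper is to prove smoothness in spite of this obstacle, and then to go beyond smoothness. We work on the torus $\TT^d$, fix a time $T>0$ and distinct points $x_1,\dots,x_n$, and set
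$$
F=\big(u(T,x_1),\dots,u(T,x_n)\big).
$$
The results are as follows.
\begin{enumerate}
\item Let $f,\si\in C_b^\infty(\RR)$, and let $\xi$ have any subcritical regularity. Assume that its renormalised model exists, and that it is non-degenerate in the sense of Hypothesis~\ref{hyp-nd}. Then $F$ has a $C^\infty$ density on $\{\si\neq0\}^n$. If $\inf|\si|>0$, the density is in the Schwartz class (Theorem~\ref{thm-smooth}).
\item The finite dimensional marginals of the dynamical $\Phi^4_3$ model at a fixed time, and those of the $\Phi^4_3$ measure on $\TT^3$, have densities in the Schwartz class (Theorem~\ref{thm-phi}).
\item Let $f,\si$ be bounded and holomorphic in a strip, with $\inf_\RR\si>0$. For the fractional noises of Hypothesis~\ref{hyp-frac},
$$
\big|E[e^{i\lambda\cdot F}]\big|\le Ce^{-c|\lambda|},\qquad\lambda\in\RR^n,
$$
so that the density of $F$ is \emph{real analytic} (Theorem~\ref{thm-an}). This covers the periodic version of the example put forward in \cite{GLT}: $d=1$, white noise in space, and any $H>1/2$. That equation is of Young type for $H>3/4$ and needs renormalisation otherwise. The theorem also covers the It\^o equation with space-time white noise. We are not aware of an earlier proof of analyticity even in that classical case.
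\end{enumerate}
Our method does not treat noises which are constant in time, such as that of \cite{CFG}, nor joint laws at several times.

To estimate the characteristic function at frequency $\lambda$, we move the noise in one direction, supported in a time window $[T-\tau,T]$ which shrinks as $\lambda$ grows. The Jacobian before time $T-\tau$ then plays no role, and polynomial bounds on the solution are enough for smoothness. For analyticity we move the noise in a complex direction. No power of $\tau$ may now be lost, and we have to control the solution outside an event of probability $e^{-c|\lambda|}$. At this level of probability we have no bound which allows a single use of the local theory on the window. We therefore write the noise as a typical sample plus a large Cameron--Martin function, cut the window into much shorter steps, and show that the total contribution of the typical sample is negligible.

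Several ingredients come from earlier work. Shrinking time windows are used to study densities in \cite{FP,DM}, and conditioning on all Gaussian coordinates but one is the stratification method of \cite{DLS}. The combination of Borell's inequality with a partition adapted to the Cameron--Martin function is due to \cite{CLL}. The comparison with solutions started from constants is taken from \cite{ES,SS}. Lemma~\ref{lem-shift} is a variant of estimates used for large deviations of Wiener chaos \cite{Le,HW}.

\vspace{0.3cm}

Section~\ref{sec-gauss} contains two estimates on Gaussian oscillatory integrals. Section~\ref{sec-cauchy} recalls the solution theory of \eqref{spde} in the form that we need. Smoothness is proved in Section~\ref{sec-smooth}, and analyticity in Section~\ref{sec-an}.

\section{Gaussian oscillatory integrals}\label{sec-gauss}

Let $\Omega$ be the space of distributions on $\RR\times\TT^d$, and let $\xi$ be a centred Gaussian element of $\Omega$ with Cameron--Martin space $\cH$. Take $\phi\in\cH\setminus\{0\}$ and $0<v\le1/\|\phi\|_\cH$. Then $\xi$ has the law of
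$$
\xi'+\zeta\phi,
$$
where $\zeta$ is a centred real Gaussian variable of variance $v^2$, independent of $\xi'$. For $v=1/\|\phi\|_\cH$ this is the orthogonal decomposition along $\phi$. For smaller $v$, split the coordinate along $\phi$ into two independent parts.

Given a Borel set $\cG\subset\Omega$ and $\rho>0$, call $\xi'$ \emph{good} if $\xi'+\zeta_0\phi\in\cG$ for some $\zeta_0\in[-\rho,\rho]$. This event is measurable for the completed probability, being a projection of a Borel set, and
\begin{equation}\label{notgood}
P(\xi'\text{ is not good})\le P(\xi\notin\cG)+2e^{-\rho^2/(2v^2)}.
\end{equation}
In the next two statements, $G$ is a real Borel function on $\Omega$.

\begin{proposition}\label{prop-real}
Let $A:\Omega\to[-1,1]$ be Borel, $b\in(0,1]$, $k,K\ge1$ and $0<v\le\min(1,1/\|\phi\|_\cH)$. Assume that for every $\om\in\cG$:
\begin{itemize}
\item the functions $g(r)=G(\om+r\phi)$ and $r\mapsto A(\om+r\phi)$ are smooth on $[-1,1]$, with derivatives of orders $1,\dots,k+1$ bounded by $K$;
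\item either $|g'|\ge b$ on $[-1,1]$, or $A(\om+r\phi)=0$ for all $r\in[-1,1]$.
\end{itemize}
Then, for every real $\Lambda\ne0$,
$$
\big|E[A(\xi)e^{i\Lambda G(\xi)}]\big|\le P(\xi\notin\cG)+4e^{-1/(18v^2)}+C_{k,K}\,(|\Lambda|b^2v)^{-k}.
$$
\end{proposition}

\begin{proof}
Take $\rho=1/3$ and fix a good $\xi'$. The assumptions then apply to $g(r)=G(\xi'+r\phi)$ and $A(\xi'+r\phi)$ on $[-2/3,2/3]$. Insert in the integral over $\zeta$ a smooth cut-off which is supported in this interval and equals one on $[-1/3,1/3]$. The error is at most $2e^{-1/(18v^2)}$. If the remaining integrand is not zero, integrate by parts $k$ times, using $e^{i\Lambda g}=(i\Lambda g')^{-1}\partial_re^{i\Lambda g}$. Each resulting term has at most $2k$ factors $g'$ in its denominator, and the $j$-th derivative of the density of $\zeta$ has $L^1$ norm $C_jv^{-j}$. We conclude with \eqref{notgood}.
\end{proof}

\begin{proposition}\label{prop-complex}
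Let $r,b>0$. Assume that for every $\om\in\cG$, the function $z\mapsto G(\om+z\phi)$ on $(-r,r)$ has a holomorphic extension $g$ to the disc $\{|z|<r\}$, with $\re g'\ge b$. Then, for real $\Lambda$ with $|\Lambda|\ge r\|\phi\|_\cH^2/(6b)$,
$$
\big|E[e^{i\Lambda G(\xi)}]\big|\le P(\xi\notin\cG)+6\exp\big(-r^2\|\phi\|_\cH^2/72\big).
$$
\end{proposition}

\begin{proof}
We may assume $\Lambda>0$. Take $v=1/\|\phi\|_\cH$ and $\rho=r/3$, and set $X=\rho/v$. If $\xi'$ is good, $g(z)=G(\xi'+z\phi)$ extends to a neighbourhood of the rectangle $[-\rho,\rho]+i[0,\rho/2]$. Since $g$ is real on the real axis, $\im g(z)\ge b\im z$ in this rectangle.

The values $|\zeta|>\rho$ contribute at most $2e^{-X^2/2}$. By Cauchy's theorem, the integral of
$$
(2\pi v^2)^{-1/2}\exp\big(i\Lambda g(z)-z^2/(2v^2)\big)
$$
over $[-\rho,\rho]$ equals its integral over the three other sides. The top side contributes at most $\exp(-\Lambda b\rho/2+X^2/8)\le e^{-X^2/8}$. The two vertical sides contribute at most $(2\pi)^{-1/2}Xe^{-3X^2/8}\le e^{-X^2/8}$. Adding \eqref{notgood} gives the result.
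\end{proof}

\section{The non-linear Cauchy problem}\label{sec-cauchy}

From now on $u_0\in C(\TT^d)$ is deterministic, $f,\si\in C_b^\infty(\RR)$, and $S(t)=e^{t\Delta}$. We fix a smooth probability density on $\RR^{1+d}$, even in each variable and supported in the unit ball. For $\om\in\Omega$, we write $\om_\ep$ for the convolution of $\om$ with its parabolic rescaling at scale $\ep\in(0,1]$.

\subsection{Models and mild solutions}

This subsection collects the results that we borrow from \cite{Ha,HP,BHZ,BCCH}.

Fix an irrational $\al\in(0,2)$ and a rational $\gamma$ with $\max(1,2-\al)<\gamma<2$. We use the regularity structure of \eqref{spde}, with parabolic scaling and integration symbol $\cI$, in which the noise symbol $\Xi$ has degree $\al-2$. Subcriticality is the condition $\al>0$. Let $V$ be the function-like sector spanned by the trees of degree less than $\gamma$ with no $\Xi$ at their root. Only the finitely many trees of $V$ and $V\Xi$ are needed. We write $[\ft]$ for the number of symbols $\Xi$ in a tree $\ft$.

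A \emph{model} $Z=(\Pi,\Gamma)$ will always be periodic in space and admissible for a fixed truncation of the heat kernel. Its \emph{entries} are the families $\Pi\ft$, said to be of order $[\ft]$, and the matrix coefficients $\langle\Gamma\ft,\ft'\rangle$, of order $[\ft]-[\ft']$. Entries of negative order vanish, and entries of order zero do not depend on the model. The size $\|Z\|$ is the maximum of the usual weighted supremum norms of the entries over $[-2,T+2]\times\TT^d$. The distance $\|Z;\bar Z\|$ is given by the same norms of their differences.

For $N\ge1$, let $\sD_NZ$ be obtained by dividing each entry of order $k$ by $N^k$. This is again a model, since the map $\ft\mapsto N^{-[\ft]}\ft$ is multiplicative and commutes with $\cI$. Clearly,
\begin{equation}\label{dil}
\|\sD_NZ\|\le C\quad\text{if }N\ge1+\|Z\|.
\end{equation}

Let $Z^0(h)$ be the canonical model of a smooth function $h$. For $\om\in\Omega$, let $Z_\ep(\om)$ be the model obtained by renormalising $Z^0(\om_\ep)$ with given deterministic constants depending on $\ep$. Each subtraction removes at least one noise. Thus an entry of order $k$ of $Z_\ep(\om)$ is a polynomial of degree at most $k$ in $\om$, and its homogeneous part of degree $k$ is the same entry of $Z^0(\om_\ep)$.

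\begin{hypothesis}\label{hyp-model}
The models $Z_\ep(\xi)$ converge in probability as $\ep\to0$, and $\sup_\ep E\|Z_\ep(\xi)\|^p<\infty$ for every $p$.
\end{hypothesis}

This is the usual input of the local theory, and it is the conclusion of the BPHZ theorems \cite{CH,HS}. The renormalised equation attached to $Z_\ep(\om)$ is
\begin{equation}\label{ren}
\partial_tu=\Delta u+f(u)+\si(u)\om_\ep+\fc_\ep(u,\nabla u).
\end{equation}
The counterterm $\fc_\ep$ is affine in $\nabla u$, and its coefficients are polynomials in $\si(u)$ and its derivatives which do not depend on $\om$. So \eqref{ren} is a classical scalar parabolic equation. It is globally well posed and satisfies the comparison principle. We denote by $u_\ep(\om)$ its solution on $[0,T]$ started from $u_0$, and by $F_\ep(\om)$ the vector of its values at the points $(T,x_j)$.

Let $I=[s,s+\tau]\subset[0,T]$ with $\tau\le1$. Given a model, let $\cD_I$ be the space $\cD^{\gamma,0}$ of $V$-valued modelled distributions on $(s,s+\tau]\times\TT^d$, with weights at $\{t=s\}$ \cite[Definition~6.2]{Ha}. We write $\|U\|$ for its norm, and $\|U;\bar U\|$ for the distance between elements attached to two models. These quantities only involve pairs of points at parabolic distance at most $\sqrt\tau$. The reconstruction $\cR U$ is the coefficient of $\one$ in $U$, so $\|\cR U\|_\infty\le\|U\|$. Set
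$$
Sy(t)=S(t-s)y,\qquad\cL g(t)=\int_s^tS(t-r)g(r)\vd r,
$$
and identify these functions with their first order Taylor lifts. Since $\gamma<2$, the heat kernel estimates give
\begin{equation}\label{lifts}
\|Sy\|\le C\|y\|_\infty,\qquad\|\cL g\|\le C\tau\|g\|_\infty.
\end{equation}
Finally, let $\cP$ be the lift of the convolution with the heat kernel, and set $\cJ U=\cP(\one_{t>s}U\Xi)$, truncated at degree $\gamma$. The following facts hold, with constants independent of $I$, as long as $Z,\bar Z,U,\bar U$ remain bounded.

\begin{description}
\item[(F1)] The truncated product is a bounded bilinear map on $\cD_I$. There is an integer $m\ge1$ such that, if $\|g\|_{C^m}\le1$,
$$
\|g(U)\|\le C,\qquad\|g(U);g(\bar U)\|\le C\big(\|U;\bar U\|+\|Z;\bar Z\|\big).
$$
These estimates are local: they also hold with the norms restricted to a cylinder $I\times B$. See \cite[Propositions~6.12 and~6.13]{Ha} and \cite[Section~3]{HP}.

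\item[(F2)] By \cite[Theorem~7.1 and Lemma~7.3]{Ha},
$$
\|\cJ U\|\le C\tau^{\al/2}\|U\|,\qquad
\|\cJ U;\bar\cJ\bar U\|\le C\tau^{\al/2}\big(\|U;\bar U\|+\|Z;\bar Z\|\big).
$$

\item[(F3)] Let $y$ be continuous and $\psi$ smooth. Suppose that $U\in\cD_I$ and $u=\cR U$ satisfy
\begin{equation}\label{fp}
U=Sy+N\cJ\si(U)+\cL\big[f(u)+\si(u)\psi\big].
\end{equation}
If the model is $\sD_NZ_\ep(\om)$, then $u$ solves \eqref{ren} on $I$, with $\om_\ep+\psi$ in place of $\om_\ep$ and $u(s)=y$. If the model is $\sD_NZ^0(h)$, the same holds with the noise $h+\psi$ and no counterterm.
\end{description}
Fact (F3) is the identification of the renormalised equation in \cite{BCCH}. It rests on a pointwise identity which only requires $U-\cI(\si(U)\Xi)$ to be polynomial below degree $\gamma$, so the last term of \eqref{fp} does not affect it. The case $N>1$ reduces to $N=1$ by the map $\ft\mapsto N^{-[\ft]}\ft$.

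Write $g(U)=g_L(U/L)$, with $L=1+\|U\|$ and $g_L=g(L\,\cdot)$. Then (F1) gives $\|g(U)\|\le C\|g\|_{C^m}(1+\|U\|)^m$ for all $U$. Taylor's formula with integral remainder for $g(U+W)$ holds pointwise in the finite dimensional algebra $V$. Hence, for $g\in C_b^\infty$ and bounded models, the map $U\mapsto g(U)$ is $C^\infty$ on $\cD_I$, and
\begin{equation}\label{comp}
\|D^jg(U)\|\le C_j(1+\|U\|)^m,\qquad j\ge0.
\end{equation}

We say that we are in the \emph{holomorphic case} if $f$ and $\si$ extend to bounded holomorphic functions on $\{|\im z|<3\delta\}$ for some $\delta\in(0,1/4]$. The facts above then hold for complex valued $U$ with $|\im\cR U|\le2\delta$. Indeed, (F1) and (F2) apply to $\RR^2$-valued functions, and the identity behind (F3) is algebraic. Outside the holomorphic case, all functions are real and we set $\delta=1/4$.

\subsection{One time step, and global solutions}

For a function $y$ on $\TT^d$, set $\osc_\ell y=\sup_{|x-x'|\le\ell}|y(x)-y(x')|$. The point of the next lemma is that it needs no bound on $y$ itself.

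\begin{lemma}\label{lem-step}
For every $K$ there are $c_*\in(0,1]$ and $C$ with the following property. Assume that $\|Z\|\le K$, $N\ge1$, and
$$
\osc_{\sqrt\tau}y\le1,\qquad\|\im y\|_\infty\le\delta,\qquad N\tau^{\al/2}+\tau\|\psi\|_\infty\le c_*.
$$
Then \eqref{fp} has a unique solution with $\|U-Sy\|\le\delta$. If $\bar u$ corresponds to another model with $\|\bar Z\|\le K$, then
\begin{equation}\label{twomodels}
\|u-\bar u\|_\infty\le CN\tau^{\al/2}\|Z;\bar Z\|.
\end{equation}
In the holomorphic case, if $y$ and $\psi$ depend holomorphically on a parameter, so does $u$.
\end{lemma}

\begin{proof}
We have $|y(x)-y(x_0)|\le1+|x-x_0|/\sqrt\tau$. On the cylinder $I\times B(x_0,2\sqrt\tau)$, the norm of $Sy-\re y(x_0)$ is therefore bounded by a constant. Real translations do not change the norms of $\si$. By locality, both estimates of (F1) thus hold for $\si(Sy+W)$, uniformly in $y$ and in $\|W\|\le\delta$.

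By (F2) and \eqref{lifts}, the fixed point map for $W=U-Sy$ has size and Lipschitz constant at most $Cc_*$ on this ball. It is a contraction of the ball when $c_*$ is small. For two models, the same estimates give
$$
\|W;\bar W\|\le Cc_*\|W;\bar W\|+CN\tau^{\al/2}\|Z;\bar Z\|,
$$
whence \eqref{twomodels}. Holomorphy holds for the Picard iterates, and passes to their uniform limit.
\end{proof}

The following bound is obtained by the comparison argument of \cite{ES,SS}.

\begin{lemma}\label{lem-global}
For all $\om$ and $\ep$,
$$
\|u_\ep(\om)\|_\infty\le\|u_0\|_\infty+C\big(1+\|Z_\ep(\om)\|\big)^{2/\al}.
$$
Under Hypothesis~\ref{hyp-model}, $u_\ep(\xi)$ converges in probability in $C([0,T]\times\TT^d)$, and the supremum of the limit has moments of all orders.
\end{lemma}

\begin{proof}
Let $N=1+\|Z_\ep(\om)\|$. Cut $[0,T]$ into at most $CN^{2/\al}$ intervals of length $\tau$, with $N\tau^{\al/2}\le c_*$. By \eqref{dil}, Lemma~\ref{lem-step} and (F3), a solution of \eqref{ren} started from a constant moves by at most $1$ on such an interval. Compare $u_\ep$ with the solutions started from $\pm\|u_\ep(s)\|_\infty$. Its supremum norm grows by at most $1$ on each interval, which proves the bound.

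Now suppose that $\|Z_\ep(\om)\|$ and $\|Z_{\ep'}(\om)\|$ are at most $K$. Both solutions are then bounded in terms of $K$. Iterating (F1) and (F2) over intervals whose length depends only on $K$, we get $\|u_\ep-u_{\ep'}\|_\infty\le C_K\|Z_\ep;Z_{\ep'}\|$. The convergence follows, and the moments are given by Fatou's lemma.
\end{proof}

The limit $u$ is, by definition, the solution of \eqref{spde}.

\section{Smooth densities}\label{sec-smooth}

\subsection{Case of a multiplicative noise}

\begin{hypothesis}\label{hyp-nd}
There are smooth functions $e_1,\dots,e_n$ on $\TT^d$ with $e_i(x_j)=\one_{i=j}$, and an integer $\nu\ge1$, such that $\chi\otimes e_i\in\cH$ and
$$
\|\chi\otimes e_i\|_\cH\le C\|\chi\|_{C^\nu}\quad\text{for all }\chi\in C_c^\infty((0,T)).
$$
\end{hypothesis}

This holds for all choices of distinct points if $\xi$ is stationary with a spectral density bounded from below by the inverse of a polynomial. It also holds if $\xi$ is fractional in time, with any Hurst parameter, and has a spatial covariance whose Fourier coefficients are all non-zero. In both cases the $e_i$ can be taken to be trigonometric polynomials.

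\begin{theorem}\label{thm-smooth}
Let $d\ge1$, $\al\in(0,2)$ and $f,\si\in C_b^\infty(\RR)$. Under Hypotheses~\ref{hyp-model} and~\ref{hyp-nd}, the law of $F$ has a $C^\infty$ density on the open set $\{\si\ne0\}^n$. If $\inf|\si|>0$, this density belongs to the Schwartz class of $\RR^n$.
\end{theorem}

\begin{proof}
Let $\Theta$ be smooth, with values in $[0,1]$ and compact support in $\{\si\ne0\}^n$. If $\inf|\si|>0$, take $\Theta=1$ instead. We shall prove that
\begin{equation}\label{decay}
\big|E[\Theta(F)e^{i\lambda\cdot F}]\big|\le C_p|\lambda|^{-p}\quad\text{for every }p.
\end{equation}
This gives the first assertion. It also gives the second one. Indeed, all derivatives of the characteristic function are bounded by Lemma~\ref{lem-global}, so by interpolation on unit balls they all decay rapidly.

Fix an index $i$ for which $|\lambda_i|$ is maximal, and $\chi\in C_c^\infty((0,1))$ of integral one. For small $\tau$, set
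\begin{equation}\label{direction}
I=[T-\tau,T],\qquad\phi(t,x)=\chi\Big(\frac{T-t}\tau\Big)e_i(x).
\end{equation}
Then $\|\phi\|_\cH\le C\tau^{-\nu}$. We take $\ep$ so small, depending on $\tau$, that $\phi_\ep$ is supported in $I\times\TT^d$ and $\|\phi_\ep-\phi\|_\infty\le\tau$. Define
$$
N=1+\|Z_\ep(\om)\|,\qquad L=N+\|u_\ep(\om)\|_\infty,\qquad\cG=\{\om:\ L^{m+1}\le\tau^{-\al/8}\}.
$$
By Lemma~\ref{lem-global}, $P(\xi\notin\cG)\le C_p\tau^p$ for every $p$. Fix $\om\in\cG$ and write $u^r=u_\ep(\om+r\phi)$. The constants below, and the terms $o(1)$ as $\tau\to0$, are uniform in $\om\in\cG$, in $|r|\le1$ and in $\ep$.

\medskip
\noindent{\it Step 1: dependence on $r$.}
The function $y=u^r(T-\tau)$ does not depend on $r$. We work with the model $\sD_NZ_\ep(\om)$, which does not depend on $r$ either. For $W\in\cD_I$ with $\|W\|\le1$, set
$$
\Psi(W,r)=N\cJ\si(Sy+W)+\cL\big[f(w)+r\si(w)\phi_\ep\big],\qquad w=\cR(Sy+W).
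$$
By \eqref{lifts}, \eqref{comp} and (F2),
\begin{equation}\label{psibound}
\|D^j\Psi\|\le C_jL^{m+1}\tau^{\al/2}\le C_j\tau^{3\al/8},\qquad j\ge0.
\end{equation}
For small $\tau$, the equation $W=\Psi(W,r)$ thus has a unique solution $W(r)$ in the unit ball. By the implicit function theorem it is smooth in $r$, with $\|W^{(j)}(r)\|\le C_j$. By (F3), $u^r=\cR(Sy+W(r))$ on $I$. Moreover,
$$
W'(r)=(\mathrm{Id}-D_W\Psi)^{-1}\cL[\si(u^r)\phi_\ep].
$$
Using \eqref{lifts} and \eqref{psibound}, we get
\begin{equation}\label{firstder}
\|u^r-u^0\|_\infty\le C\tau,\qquad
\big\|\partial_ru^r-\cL[\si(u^0)\phi]\big\|_\infty\le C\tau^{1+3\al/8}.
\end{equation}

\medskip
\noindent{\it Step 2: the first derivative.}
Apply the same fixed point argument with $r=0$ on $[T-\sqrt\tau,T]$. On this interval, $u^0$ differs from the heat flow of $u^0(T-\sqrt\tau)$ by at most $CL^{m+1}\tau^{\al/4}\le C\tau^{\al/8}$. Hence, for $t\in I$,
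$$
|u^0(t,x)-u^0(T,x_j)|\le C\tau^{\al/8}+CL\big(\tau^{-1/4}|x-x_j|+\tau^{1/2}\big).
$$
Here $L\le\tau^{-1/8}$, and the heat kernel at times less than $\tau$ has first moment $O(\sqrt\tau)$. So \eqref{firstder} yields
\begin{equation}\label{response}
\partial_ru^r(T,x_j)=\tau\big[\si(u^0(T,x_j))\,\one_{i=j}+o(1)\big].
\end{equation}

\medskip
\noindent{\it Step 3: conclusion.}
Set $A=\Theta(F_\ep)$ and $G=\lambda\cdot F_\ep/\lambda_i$. Suppose that $A(\om+r\phi)\ne0$ for some $|r|\le1$. Then $F_\ep(\om)$ is within distance $C\tau$ of the support of $\Theta$, so $|\si(u^0(T,x_i))|$ is bounded from below. By \eqref{response}, $|\partial_rG(\om+r\phi)|\ge c\tau$ on $[-1,1]$.

Proposition~\ref{prop-real} therefore applies for every $k$, with $b=c\tau$, $v=c\tau^\nu$ and $\Lambda=\lambda_i$. Letting $\ep\to0$, we obtain
$$
\big|E[\Theta(F)e^{i\lambda\cdot F}]\big|\le C_p\tau^p+C_k\big(|\lambda|\tau^{\nu+2}\big)^{-k}
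$$
for all $p$ and $k$. The choice $\tau=|\lambda|^{-1/(2\nu+4)}$ proves \eqref{decay}.
\end{proof}

\subsection{Case of an additive noise: the $\Phi^4_3$ model}

In this subsection only, $\xi$ is space-time white noise on $\RR\times\TT^3$. Let $\eta=-3/5$ and $\Phi_0\in C^\eta(\TT^3)$. For suitable constants $C_\ep$, the solutions of
$$
\partial_t\Phi_\ep=\Delta\Phi_\ep-\Phi_\ep^3+C_\ep\Phi_\ep+\xi_\ep,\qquad\Phi_\ep(0)=\Phi_0,
$$
converge in probability in $C^\eta$, at each positive time, to a process $\Phi$ \cite{Ha,MW}. By \cite[Theorem~1.1]{MW},
\begin{equation}\label{mw}
\sup_{\Phi_0}\ \sup_{T/2\le t\le T}E\|\Phi(t)\|_{C^\eta}^p<\infty\quad\text{for every }p.
\end{equation}
The invariant law of $\Phi$ is the $\Phi^4_3$ measure.

\begin{theorem}\label{thm-phi}
Let $\varphi_1,\dots,\varphi_n$ be linearly independent smooth functions on $\TT^3$. Then $(\langle\Phi(T),\varphi_j\rangle)_{j\le n}$ has a density in the Schwartz class, with seminorms bounded uniformly in $\Phi_0$. The corresponding marginal of the $\Phi^4_3$ measure also has a density in the Schwartz class.
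\end{theorem}

\begin{proof}
Choose smooth $e_i$ with $\langle e_i,\varphi_j\rangle=\one_{i=j}$. Define $I$ and $\phi$ by \eqref{direction}, and set $s=T-\tau$. We use the structure and the renormalised models $Z_\ep$ of \cite[Sections~9.4 and~10.5]{Ha}, and the space $\cD^{\gamma,\eta}$ on $I$, with $\gamma$ slightly larger than one. Let $\mathsf K$ be the truncated heat kernel, and
$$
N=1+\|Z_\ep(\om)\|+\|(\mathsf K*\om_\ep)(s)\|_{C^\eta}+\|\Phi_\ep(s)\|_{C^\eta}.
$$
We work with the bounded model $\sD_NZ_\ep(\om)$. The solution of the linear equation started from $\Phi_\ep(s)$ is represented by
$$
Y=N\cI(\Xi)+S\big[\Phi_\ep(s)-(\mathsf K*\om_\ep)(s)\big]+\cL(\mathsf R*\om_\ep),
$$
where $\mathsf R=\delta_0-(\partial_t-\Delta)\mathsf K$ is smooth and compactly supported. Thus $\|Y\|\le CN$. By \cite[Proposition~6.12 and Theorem~7.1]{Ha}, there is $\kappa\in(0,1)$ such that
$$
\|\cP(\one_{t>s}U_1U_2U_3)\|\le C\tau^\kappa\|U_1\|\,\|U_2\|\,\|U_3\|.
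$$
As in (F3), the solution driven by $\om+r\phi$ is $\cR(Y+W(r))$, where
$$
W=-\cP\big(\one_{t>s}(Y+W)^3\big)+r\cL\phi_\ep.
$$
On $\cG=\{N^3\le\tau^{-\kappa/2}\}$, the right-hand side and its derivatives are $O(\tau^{\kappa/2})$ for $\|W\|\le1$ and $|r|\le1$. The weights give $\|\cL\phi_\ep\|\le C\tau^{1-\eta/2}$. Differentiating the equation, we find for $j\ge1$
$$
\|W^{(j)}(r)\|\le C_j\tau^{1-\eta/2},\qquad\|W'(r)-\cL\phi_\ep\|\le C\tau^{1-\eta/2+\kappa/2}.
$$
Now $W(r)$ takes its values in a function-like sector, on which $\|\cR W(T)\|_\infty\le\tau^{\eta/2}\|W\|$. Hence all derivatives in $r$ of the observables are $O(\tau)$, and
$$
\partial_r\big\langle\Phi_\ep(\om+r\phi)(T),\varphi_j\big\rangle=\tau\,[\one_{i=j}+o(1)].
$$
By \eqref{mw} and the moment bounds on the model and on $\mathsf K*\xi_\ep$, we have $\limsup_{\ep\to0}P(\xi\notin\cG)\le C_p\tau^p$, uniformly in $\Phi_0$. Step~3 of the previous proof, with $\Theta=1$, now gives the first assertion. The second follows by integrating over $\Phi_0$.
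\end{proof}

\section{The heat equation with a fractional noise}\label{sec-an}

We return to \eqref{spde}, in the holomorphic case.

\subsection{Fractional Brownian noise}

Let $H\in[1/2,1)$ and $0<\mu\le d/2$. Let $(q_k)_{k\in\ZZ^d}$ satisfy $q_k=q_{-k}$ and $q_k\asymp(1+|k|)^{\mu-d/2}$. We take
$$
\xi=\partial_t\sum_{k\in\ZZ^d}q_k\,\mathsf e_k(x)\,B^k(t).
$$
Here $(\mathsf e_k)$ is the real trigonometric basis, and the $B^k$ are independent two-sided fractional Brownian motions with Hurst parameter $H$. Up to equivalence of norms,
$$
\cH=\dot H^{H-1/2}(\RR;E_\mu),\qquad E_\mu=H^{d/2-\mu}(\TT^d).
$$
Set $a=2H-\mu$. The noise has every parabolic regularity smaller than $a-2$. White noise in space, in dimension one, corresponds to $q_k=1$ and $\mu=1/2$.

\begin{hypothesis}\label{hyp-frac}
One of the following holds.
\begin{itemize}
\item[(i)] $H>1/2$, $\mu<H$, and Hypothesis~\ref{hyp-model} holds, with fixed renormalisation constants, for all irrational $\al<a$ close enough to $a$.
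\item[(ii)] $H=1/2$, $d=1$, $q_k=1$, and $u$ is the It\^o solution of \eqref{spde}.
\end{itemize}
\end{hypothesis}

\begin{remark}
In the Young regime $\mu<2H-1$, we can take $\al>1$. Then $\Xi$ is the only tree of negative degree, and (i) holds with no renormalisation. For white noise in space in dimension one, this covers $H>3/4$. For $1/2<H\le3/4$, the model of this noise is constructed by Deya \cite{De1,De2}. His construction is on the real line, but it is local, and white noises on the line and on the circle agree locally. So (i) holds for this noise for all $H>1/2$. In case (ii), Hairer and Pardoux \cite{HP} give constants for which Hypothesis~\ref{hyp-model} holds, for $\al<1/2$ close to $1/2$, and for which $u_\ep(\xi)$ converges to the It\^o solution. We use those constants.
\end{remark}

\begin{theorem}\label{thm-an}
Assume Hypothesis~\ref{hyp-frac}. Let $f$ and $\si$ be real on $\RR$, bounded and holomorphic in a strip around $\RR$, with $\inf_\RR\si>0$. Then there are $c,C>0$ such that
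$$
\big|E[e^{i\lambda\cdot F}]\big|\le Ce^{-c|\lambda|},\qquad\lambda\in\RR^n.
$$
Consequently, the density of $F$ extends holomorphically to $\{z\in\CC^n:|\im z|<c\}$, and the law of $F$ is equivalent to Lebesgue measure.
\end{theorem}

The consequences follow from Fourier inversion, and from the fact that a non-zero analytic function vanishes only on a null set. The rest of the section proves the estimate.

We first fix the exponents. Set $\varkappa=2/(2+\al-2H)$ in case (i), and $\varkappa=1$ in case (ii). In both cases $\varkappa\ge1$. Choose an irrational $\al\in(2H-1,a)$ close to $a$, and then $\beta$, such that
\begin{equation}\label{beta}
\max\Big(1,\frac\varkappa\al\Big)<\beta<\frac2{a(2-\al)}.
\end{equation}
To see that this is possible, set $\al=a$. The conditions become $a(2-a)<2$ and $\varkappa(2-a)<2$. The first is always true. The second is equivalent to $\mu<H$ in case (i), and reads $3/2<2$ in case (ii).

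For large $N$, choose $\ell\asymp N^{-\beta}$ such that $T/\ell^2$ is an integer, and set $t_j=j\ell^2$. By \eqref{beta}, as $N\to\infty$,
\begin{equation}\label{small}
N^\varkappa\ell^\al\to0,\qquad N\ell^{\al\wedge1}\to0,\qquad N^{2/a}\ell^2\to0,\qquad N^{-2/a}\ell^{\al-2}\to0.
\end{equation}

We need two properties of $\cH$. Below, $3I$ is the interval with the same centre as $I$ and three times its length.

\begin{lemma}\label{lem-cm}
Let $h\in\cH$, $0\le s<t\le T$, and let $g$ be measurable with $|g|\le|h_\ep|$. Then $w=\int_s^tS(t-r)g(r)\vd r$ satisfies
\begin{equation}\label{cm1}
\|w\|_\infty\le C(t-s)^{a/2}\|h\|_\cH,\qquad\osc_\ell w\le C\ell^{\al\wedge1}\|h\|_\cH.
\end{equation}
If $H>1/2$ and $I$ runs over the $2^j$ dyadic subintervals of $[0,T]$ of generation $j$, then
\begin{equation}\label{cm2}
\sum_I\|h\one_{3I}\|_\cH^2\le C\,2^{j(2H-1)}\|h\|_\cH^2.
\end{equation}
\end{lemma}

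\begin{proof}
By Sobolev's inequalities, $\cH\subset L^{1/(1-H)}(\RR;E_\mu)$ and $E_\mu\subset L^{d/\mu}(\TT^d)$. So the norm of $g$ in $L^{1/(1-H)}(\RR;L^{d/\mu})$ is at most $C\|h\|_\cH$. For $r\le T$ and $\theta\in[0,1]$,
$$
\|S(r)y\|_\infty\le Cr^{-\mu/2}\|y\|_{L^{d/\mu}},\qquad
\osc_\ell S(r)y\le C\ell^\theta r^{-(\mu+\theta)/2}\|y\|_{L^{d/\mu}}.
$$
H\"older's inequality in time gives \eqref{cm1}, since $\theta=\al\wedge1$ satisfies $\mu+\theta<2H$.

As $0<H-1/2<1/2$, extension by zero is bounded from $H^{H-1/2}((0,1))$ to $H^{H-1/2}(\RR)$ \cite[Chapter~1, Theorem~11.4]{LM}. By scaling, for every interval $J$,
$$
\|h\one_J\|_\cH^2\le C\iint_{J\times J}\frac{\|h(t)-h(r)\|_{E_\mu}^2}{|t-r|^{2H}}\vd t\vd r+C|J|^{1-2H}\int_J\|h(t)\|_{E_\mu}^2\vd t.
$$
The intervals $3I$ have bounded overlap and lie in $[-T,2T]$. Summing over them gives \eqref{cm2}.
\end{proof}

\subsection{Shifts of the noise}

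The next lemma separates a typical sample of the noise from a large Cameron--Martin shift, uniformly over the shift.

\begin{lemma}\label{lem-shift}
There are $K$ and Borel sets $\cA_\ep$, with $P(\xi\in\cA_\ep)\ge1/2$, such that the following holds. For all $\om\in\cA_\ep$, $N\ge1$ and $\|h\|_\cH\le N$, the models
$$
Z=\sD_NZ_\ep(\om+h),\qquad\bar Z=\sD_NZ^0(h_\ep)
$$
satisfy $\|Z\|\le K$, $\|\bar Z\|\le K$ and $\|Z;\bar Z\|\le K/N$.
\end{lemma}

\begin{proof}
Let $Q(\om)$ be an entry of order $k\ge1$ of $Z_\ep(\om)$. Its norm is a supremum of absolute values of scalar polynomials in $\om$, and we take expectations on each of these. Let $\tilde\xi$ be an independent copy of $\xi$, and set
$$
Q_\theta(\om)=E\,Q\big(\theta\om+\sqrt{1-\theta^2}\,\tilde\xi\big).
$$
Odd moments of $\tilde\xi$ vanish, so $Q_\theta(\om)$ is a polynomial of degree at most $k$ in $\theta$. Fix distinct $\theta_0,\dots,\theta_k\in(0,1/2)$. By Lagrange interpolation, $Q=Q_1$ is a fixed linear combination of the $Q_{\theta_j}$.

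In $Q_{\theta_j}$, a shift of $\om$ by $h$ is a shift of $\tilde\xi$ by a function of smaller norm. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
$$
\sup_{\|h\|_\cH\le1}\|Q(\om+h)\|\le C\sum_j\Big(E\big\|Q\big(\theta_j\om+(1-\theta_j^2)^{1/2}\tilde\xi\big)\big\|^2\Big)^{1/2}=:Q^*(\om).
$$
We have $E\,Q^*(\xi)^2\le CE\|Q(\xi)\|^2$, which is bounded uniformly in $\ep$. Let $\cA_\ep$ be the set where $Q^*\le K_0$ for all entries. For large $K_0$ it has probability at least $1/2$.

Let $\om\in\cA_\ep$ and $\|h\|_\cH\le N$. The polynomial $r\mapsto Q(\om+rh/N)$ is bounded by $K_0$ on $[-1,1]$, so its coefficients are bounded by $CK_0$. The coefficient of $r^k$ is the corresponding entry of $Z^0(h_\ep/N)=\bar Z$. The entry of $Z$ is the value of this polynomial at $r=N$, divided by $N^k$. The three bounds follow.
\end{proof}

From now on, $c_*$ is the constant of Lemma~\ref{lem-step} for this $K$.

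\begin{lemma}\label{lem-rem}
Let $\om\in\cA_\ep$, $N\ge1$, $\|h\|_\cH\le N$ and $I=[t_{j-1},t_j]$. Let $y$ be continuous and $\psi$ smooth, both complex valued, with
$$
\osc_\ell y\le1,\qquad\|\im y\|_\infty\le\delta,\qquad N\ell^\al+\ell^2\|\psi\|_\infty\le c_*.
$$
Then \eqref{ren}, with the noise $\om_\ep+h_\ep+\psi$, has a solution $u$ on $I$ started from $y$. It satisfies $|\im u|\le2\delta$ and
\begin{equation}\label{rem}
u=Sy+\cL\big[\si(u)(h_\ep+\psi)\big]+R,\qquad\|R\|_\infty\le C\ell^\al,
\end{equation}
where $C$ depends neither on $N$ nor on $\ep$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-step} to the two models of Lemma~\ref{lem-shift}. By (F3), the first one gives $u$. The second one gives a solution of
$$
\bar u=Sy+\cL\big[f(\bar u)+\si(\bar u)(h_\ep+\psi)\big].
$$
By \eqref{twomodels}, $\|u-\bar u\|_\infty\le CN\ell^\al\cdot K/N\le C\ell^\al$. Now
$$
R=u-\bar u+\cL f(\bar u)+\cL\big[(\si(\bar u)-\si(u))(h_\ep+\psi)\big].
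$$
The term $\cL f(\bar u)$ is $O(\ell^2)$. By \eqref{cm1}, the last term is at most $C(N\ell^a+\ell^2\|\psi\|_\infty)\|u-\bar u\|_\infty\le C\ell^\al$.
\end{proof}

\subsection{Oscillations of the solution}

Let $B_\cH$ be the closed unit ball of $\cH$.

\begin{proposition}\label{prop-osc}
For $N$ large, and $\ep$ small enough depending on $N$, there is a Borel set $\cG\subset\cA_\ep+NB_\cH$ with $P(\xi\notin\cG)\le Ce^{-cN^2}$, on which
$$
\osc_\ell u_\ep(t_j)\le\tfrac12\quad\text{for all }t_j\in[0,T].
$$
\end{proposition}

\begin{proof}
Since $P(\xi\in\cA_\ep)\ge1/2$, Borell's inequality \cite{Bo} shows that $\cA_\ep+NB_\cH$ contains a Borel set $\cG$ with $P(\xi\notin\cG)\le e^{-N^2/2}$. Write a point of $\cG$ as $\om+h$, with $\om\in\cA_\ep$ and $\|h\|_\cH\le N$, and set $w=u_\ep(\om+h)$.

\medskip
\noindent{\it Step 1: the bound $\|w\|_\infty\le CN^\varkappa$.}
In case (ii), the It\^o solution with bounded coefficients satisfies $P(\|u\|_\infty\ge N)\le Ce^{-cN^2}$; see for instance \cite{So}. Since $u_\ep(\xi)\to u$ in probability, it suffices to intersect $\cG$ with $\{\|u_\ep\|_\infty\le N\}$.

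In case (i), set $N_I=1+\|h\one_{3I}\|_\cH$ for each dyadic interval $I\subset[0,T]$. Call $I$ \emph{bad} if $N_I|I|^{\al/2}>c_*$. Beyond a fixed generation, a bad interval of generation $j$ satisfies $\|h\one_{3I}\|_\cH^2\ge c2^{j\al}$. By \eqref{cm2}, the number of bad intervals of generation $j$ is thus at most
$$
\min\big(2^j,\ CN^22^{-j(\al+1-2H)}\big).
$$
Since $\al>2H-1$, there is none beyond a generation depending only on $N$. The two terms balance when $2^j\asymp N^\varkappa$, so there are at most $CN^\varkappa$ bad intervals in all.

Starting from $[0,T]$, bisect bad intervals until none is left. This gives a partition into at most $CN^\varkappa$ intervals which are not bad. For small $\ep$, we have $h_\ep=(h\one_{3I})_\ep$ on each interval $I$ of the partition. On $I$ we may therefore apply Lemma~\ref{lem-step} with $N_I$ and the model $\sD_{N_I}Z_\ep(\om+h\one_{3I})$, whose size is at most $K$ by Lemma~\ref{lem-shift}. Solutions started from constants move by at most $1$ on $I$. By comparison, $\|w(t)\|_\infty$ grows by at most $1$ on $I$, and the bound follows.

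\medskip
\noindent{\it Step 2: oscillations.}
We argue by induction on $j$. The case $j=0$ holds for large $N$, since $u_0$ is continuous. Assume the claim for all indices smaller than $j$. Set $J=\lceil N^\varkappa\ell^{-\al}\rceil$ and $j_0=\max(0,j-J)$. By \eqref{small}, Lemma~\ref{lem-rem} applies with $\psi=0$ on every step before $t_j$. Thus
\begin{multline*}
w(t_j)=S(t_j-t_{j_0})w(t_{j_0})+\int_{t_{j_0}}^{t_j}S(t_j-r)[\si(w)h_\ep](r)\vd r\\
+\sum_{k=j_0+1}^jS(t_j-t_k)R_k,
\end{multline*}
with $\|R_k\|_\infty\le C\ell^\al$. We use the smoothing estimate
$$
\osc_\ell S(k\ell^2)y\le C(1+k)^{-1/2}\|y\|_\infty.
$$
The oscillation of the first term is at most $\osc_\ell u_0$ if $j_0=0$. Otherwise it is at most $CN^\varkappa J^{-1/2}$, by Step~1. The oscillation of the second term is at most $CN\ell^{\al\wedge1}$, by \eqref{cm1}. That of the sum is at most $CJ^{1/2}\ell^\al$. Altogether,
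$$
\osc_\ell w(t_j)\le\osc_\ell u_0+C(N^\varkappa\ell^\al)^{1/2}+CN\ell^{\al\wedge1}.
$$
By \eqref{small}, this is at most $1/2$ for large $N$, independently of $j$.
\end{proof}

\subsection{Complex shifts}

\begin{proof}[Proof of Theorem~\ref{thm-an}]
Fix an index $i$ for which $|\lambda_i|$ is maximal, and set $G=\lambda\cdot F_\ep/\lambda_i$. Let $\eta_0\in(0,1)$ be a small constant, to be fixed in Step~2. By the third limit in \eqref{small}, for large $N$ there is a multiple $\tau$ of $\ell^2$ such that
$$
\eta_0/2\le N\tau^{a/2}\le\eta_0.
$$
Let $\chi$ be a non-zero smooth function with values in $[0,1]$, supported in $(1/3,2/3)\times B(0,1)$. Set
$$
\phi(t,x)=\frac1\tau\,\chi\Big(\frac{T-t}\tau,\frac{x-x_i}{\sqrt\tau}\Big).
$$
Scaling of the Sobolev norms in time and in space gives
\begin{equation}\label{phinorm}
\|\phi\|_\cH\asymp\tau^{-1}\,\tau^{1-H}\,\tau^{\mu/2}=\tau^{-a/2}.
\end{equation}
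We take $\ep$ small, depending on $N$, so that in particular $\phi_\ep$ vanishes before time $T-\tau$. Let $\om+h$ be a point of the set $\cG$ of Proposition~\ref{prop-osc}, and set $u^0=u_\ep(\om+h)$. In Steps~1 and~2, $\cL$ refers to the interval $[T-\tau,T]$, and the constants $C$ do not depend on $\eta_0$. The terms $o(1)$ tend to zero as $N\to\infty$, uniformly over $\cG$.

\medskip
\noindent{\it Step 1: the complex solution.}
We claim that there is a constant $r_0\in(0,1]$ with the following property. For $z\in\CC$ with $|z|\le r_0$, equation \eqref{ren} with the noise $\om_\ep+h_\ep+z\phi_\ep$ has a solution $u^z$ on $[T-\tau,T]$, started from $u^0(T-\tau)$, and
\begin{equation}\label{wsmall}
\|u^z-u^0\|_\infty\le C|z|+o(1)\le\delta.
\end{equation}

We construct $u^z$ one step at a time. Suppose that it exists and satisfies \eqref{wsmall} up to time $t_{j-1}$. Then $y=u^z(t_{j-1})$ satisfies $\|\im y\|_\infty\le\delta$ and $\osc_\ell y\le1/2+2\delta\le1$. Also $\ell^2\|z\phi_\ep\|_\infty\le\ell^2/\tau\to0$. So Lemma~\ref{lem-rem} extends $u^z$ up to time $t_j$, with values in the strip $\{|\im z'|\le2\delta\}$, where $\si$ is bounded and Lipschitz.

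Concatenate \eqref{rem} over the steps from $T-\tau$ to $t_j$, for $u^z$ and for $u^0$, and subtract. On $[T-\tau,t_j]$ we get
\begin{equation}\label{diff}
u^z-u^0=\cL\big[(\si(u^z)-\si(u^0))h_\ep\big]+z\,\cL\big[\si(u^z)\phi_\ep\big]+\tilde R.
\end{equation}
There are at most $\tau/\ell^2$ steps. Hence $\|\tilde R\|_\infty\le C\tau\ell^{\al-2}=o(1)$, by the last limit in \eqref{small}. By \eqref{cm1} and $\|\cL\phi_\ep\|_\infty\le1$,
$$
\|u^z-u^0\|_\infty\le C\eta_0\|u^z-u^0\|_\infty+C|z|+o(1).
$$
If $C\eta_0\le1/2$, $r_0$ is small and $N$ is large, this gives \eqref{wsmall} up to time $t_j$, with constants independent of $j$. The claim is proved. By Lemma~\ref{lem-step}, $u^z$ is holomorphic in $z$. For real $z$, it coincides with $u_\ep(\om+h+z\phi)$.

\medskip
\noindent{\it Step 2: the derivative in $z$.}
Insert \eqref{wsmall} in \eqref{diff}. This gives
$$
u^z(T,x_j)=u^0(T,x_j)+zb_j+O(\eta_0|z|+|z|^2)+o(1),
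$$
where $b_j=\cL[\si(u^0)\phi_\ep](T,x_j)$ is real. Since $\inf_\RR\si>0$ and $\phi_\ep\ge0$, the Gaussian bounds on the heat kernel give $b_i\ge4b$ for a constant $b>0$ independent of $\eta_0$. They also give $b_j=o(1)$ for $j\ne i$.

The function $g(z)=\sum_j\lambda_ju^z(T,x_j)/\lambda_i$ is a holomorphic extension of $z\mapsto G(\om+h+z\phi)$. For large $N$,
$$
g(z)=g(0)+\bar bz+O(\eta_0|z|+|z|^2)+o(1),\qquad\bar b\ge2b.
$$
Let $r<r_0/2$. Cauchy's estimate on the disc of radius $2r$ yields
$$
|g'(z)-\bar b|\le C(\eta_0+r)+o(1)/r,\qquad|z|<r.
$$
We now fix $\eta_0$ and $r$ so small that $C(\eta_0+r)\le b/2$. Then $\re g'\ge b$ on $\{|z|<r\}$ for all large $N$.

\medskip
\noindent{\it Step 3: conclusion.}
With $\eta_0$ fixed, \eqref{phinorm} reads $\|\phi\|_\cH\asymp N$. Take $N=c_1|\lambda|^{1/2}$, with $c_1$ so small that $|\lambda_i|\ge r\|\phi\|_\cH^2/(6b)$. For large $|\lambda|$ and all sufficiently small $\ep$, Propositions~\ref{prop-complex} and~\ref{prop-osc} give
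$$
\big|E[e^{i\lambda\cdot F_\ep(\xi)}]\big|\le Ce^{-cN^2}=Ce^{-cc_1^2|\lambda|}.
$$
The constants do not depend on $\ep$, and we conclude by letting $\ep\to0$.
\end{proof}

\begin{remark}
The condition $\mu<H$ is used only to choose the exponents in \eqref{beta}. It makes room for a scale $\ell$ which is small enough for the solution to have bounded oscillation, and large enough for the remainders \eqref{rem} to have a negligible sum. We do not know whether analyticity holds in the rest of the subcritical regime, where Theorem~\ref{thm-smooth} gives smoothness.
\end{remark}

\end{document}
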